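\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting the mechanisms of the Kagome lattice,\\ and the Guest-Hutchinson modes they realize}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kagome lattice has infinitely many mechanisms, for which no classification is known. Li and Kohn showed that a Guest-Hutchinson (GH) mode can come from a periodic mechanism only if it satisfies a quadratic consistency condition, and they determined which modes do so for periods one and two. We treat all large periods $N$, and also the problem without periodicity. (1) The number of non-degenerate $N$-periodic mechanisms is $(1-o(1))\,8^{N-1}$, which matches the B\'ezout bound. Almost all of them are labelled by a choice of sign on each of the $3N$ lines of the lattice. (2) The consistency condition is asymptotically sufficient: every consistent $N$-periodic GH mode is within relative distance $O(N^{-1/30})$ of one that comes from an $N$-periodic mechanism. (3) Without periodicity there is no obstruction: every GH mode, and indeed every first-order flex, is the initial velocity of a continuous zero-energy motion of the infinite lattice.
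\end{abstract}

\section{Introduction}

A lattice metamaterial is a periodic network of springs joined at perfect hinges. Its response to large loads is governed by its \emph{mechanisms}, the non-rigid motions that preserve the length of every spring. A standard example is the Kagome lattice, which is made of equilateral triangles hinged at their corners. Its linear theory is well understood. The periodic displacements that preserve all lengths to first order, taken modulo translations, are called Guest-Hutchinson (GH) modes \cite{GH}. Those of period $N$ in each lattice direction form a space of dimension $3N-2$.

Much less is known about the nonlinear theory. Li and Kohn \cite{LK} asked which GH modes come from mechanisms. They derived a necessary condition, the \emph{consistency condition}, which is a system of $3N-3$ quadratic equations. They solved it for $N=2$ and constructed the corresponding mechanisms. For general $N$ they found the mechanisms that have period one in some lattice direction; these are built by stacking layers, and there are at most $3\cdot2^{N-1}$ of them. Their later work \cite{LK2} identifies the macroscopic behavior of the lattice, but notes that its mechanisms remain unclassified.

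Three questions are therefore open. How many periodic mechanisms are there, and what do they look like? How far is the consistency condition from being sufficient? And is it a true obstruction to motion, or a consequence of insisting on periodicity? Our results are as follows.
\begin{enumerate}[(a)]
\item Call a solution of the consistency condition \emph{regular} if the equations have full rank there. Each regular direction is tangent to exactly one periodic mechanism. We show that the number of regular directions lies between $(1-CN^{-1/10})8^{N-1}$ and $8^{N-1}$. Apart from a vanishing fraction, they are in bijection with the ways of giving each line a sign so that the plus signs have a majority in each of the three directions (Theorem \ref{thm:count}).
\item The linearization of every periodic mechanism, regular or not, is determined to any fixed accuracy by its $3N$ signs and $O(\log N)$ further bits (Proposition \ref{prop:cover}).
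\item Every consistent GH mode is within relative distance $CN^{-1/30}$ of a mode that comes from a mechanism of the same period (Theorem \ref{thm:dense}). Hence the consistent modes are exactly the periodic modes that are mean-square limits of linearized periodic mechanisms (Corollary \ref{cor:closure}).
\item Every first-order flex of the infinite lattice is the initial velocity of a continuous zero-energy motion. The flex need not be periodic, bounded or consistent. Moreover, every sufficiently small zero-energy deformation of a finite hexagonal patch extends to the whole lattice (Theorem \ref{thm:all}).
\end{enumerate}

The results rest on an exact reformulation of the geometry as a system of difference equations along the lines (Lemma \ref{lem:line}). For small angles, each line obeys a Riccati-type equation, which has two equilibria and a family of kinks joining them. The choice between the equilibria gives the signs in (a)--(c). The positions of the kinks give the extra freedom in (d).

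We now mention some related work, and the sources of the ideas we use.
\begin{itemize}
\item Kapko et al.\ \cite{Kapko} observed that the collapse mechanisms of the Kagome lattice multiply as the unit cell grows. Owen and Power \cite{OP} found uncountably many motions of the infinite lattice. They also showed that in other periodic frameworks a bounded first-order flex need not be the derivative of a smooth motion. The consistency condition is a periodic version of the second-order stress test of Connelly and Whiteley \cite{CW}.
\item It is well known that the first-order flexes of the Kagome lattice are sums of modes carried by single lines \cite{HF,Sun,BKP}. Zhou, Zhang and Mao \cite{ZZM} used displacements along fibers to describe weakly bent networks. Lemma \ref{lem:line} is an exact nonlinear form of this description.
\item Our kinks are two-dimensional relatives of the zero-energy solitons that Chen, Upadhyaya and Vitelli \cite{CUV} found in the chain of Kane and Lubensky \cite{KL}. See \cite{chains} for Kagome chains and \cite{Xiu} for nonlinear zero-energy waves in deformed Kagome lattices.
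\item Labelling solutions by sequences of signs is familiar from the anti-integrable limit \cite{AA}. In our setting the weak coupling is supplied by the randomness of the signs. The eigenvalue count in section \ref{sec:dense} follows the idea of Wegner's estimate \cite{Wegner}.
\end{itemize}

The paper is organized as follows. Section \ref{sec:prelim} derives the line equations and reviews GH modes. Section \ref{sec:count} counts the periodic mechanisms, and section \ref{sec:dense} proves that the consistency condition is asymptotically sufficient. Section \ref{sec:all} treats non-periodic mechanisms; its Fourier estimates are proved in the Appendix.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Zero-energy states and the line equations}

Let $e_1,e_2,e_3$ be the unit vectors at angles $0,2\pi/3,4\pi/3$, and let $n_r$ be $e_r$ rotated by $\pi/2$. The index $r$ is taken modulo $3$. The standard Kagome lattice consists of the lines
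\[
(r,i)=\big\{x:\ x\cdot n_r=\sqrt3\,(i-\tfrac16)\big\},\qquad i\in\Z,
\]
with nodes at their crossings. The lines $(1,i_1),(2,i_2),(3,i_3)$ bound a unit triangle when $i_1+i_2+i_3$ is $0$ or $1$. We call this triangle $T=(i_1,i_2,i_3)$, denote its center by $x_T$, and set $\chi_T=1$ if the sum is $0$ and $\chi_T=-1$ if it is $1$.

Each spring belongs to exactly one triangle. We identify a line $\ell=(r,i)$ with the sequence of triangles that have an edge on it, indexed by their positions
\[
p=e_r\cdot x_T=i_{r+2}-i_{r+1}\in\Z .
\]
For a function $f$ on the triangles, $U_rf(T)$ is the value of $f$ at the next triangle in the direction $e_r$. We put $\nabla_r=U_r-1$ and $M_r=\frac12(U_r+1)$, and we omit $r$ when working on a single line.

A \emph{state} is a deformation $u$ that moves each triangle rigidly, with a rotation angle $\phi_T\in(-\pi/2,\pi/2)$. Its \emph{profile} is $s_T=\chi_T\sin\phi_T$, and this determines $u$ up to translation. Constant profiles are the twisted Kagome lattices. Let
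\[
g(s)=\tfrac{2}{\sqrt3}\big(1-\sqrt{1-s^2}\big)=\tfrac1{\sqrt3}s^2+O(s^4).
\]
We call a pair $(f,y)$ of functions on the triangles \emph{compatible} if there are functions $A_1,A_2,A_3$ with
\begin{equation}\label{eq:line}
y=A_1+A_2+A_3,\qquad \nabla_rA_r=M_rf\quad(r=1,2,3).
\end{equation}

\begin{lemma}\label{lem:line}
Fix any $\gamma\in\R$. A function $s$ with values in $(-1,1)$ is the profile of a state if and only if $(\gamma-g(s),s)$ is compatible. The same holds for any set of triangles, if the difference equations are imposed on consecutive triangles of that set.
\end{lemma}

\begin{proof}
Put $c=1-\frac{\sqrt3}2\gamma$, so that $f:=\gamma-g(s)=\frac2{\sqrt3}(\cos\phi-c)$. Move each triangle separately by a rigid motion $u$ with angle $\phi_T$. Let $A_r(T)$ be the value of $\frac2{\sqrt3}e_r\cdot(u(x)-cx)$ at the midpoint $x_T-\chi_Tn_r/(2\sqrt3)$ of the edge parallel to $e_r$. Then
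\begin{equation}\label{eq:A}
A_r(T)=\tfrac2{\sqrt3}\,e_r\cdot\big(u(x_T)-cx_T\big)+\tfrac13s_T .
\end{equation}
Since $e_1+e_2+e_3=0$, the possible positions of $T$ correspond exactly to the triples $A_r(T)$ with sum $s_T$.

At the two ends of that edge, $\frac2{\sqrt3}e_r\cdot(u-cx)$ equals $A_r\pm\frac12f$. Thus $\nabla_rA_r=M_rf$ says that two consecutive triangles give their common node the same $e_r$-component. Each node lies on two triangles and two lines, so these equations hold exactly when the triangles fit together.
\end{proof}

Compatible pairs form a vector space that is closed under pointwise limits. Indeed, we may normalize $A_1=A_2=0$ on one triangle. On passing to a neighbor, two of the $A_r$ are given by the difference equations and the third by the sum. So each value of $A_r$ is a fixed finite linear combination of values of $f$ and $y$.

\subsection{GH modes and the consistency condition}

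A displacement $v$ is a \emph{first-order flex} if it preserves all lengths to first order. Equivalently, $\frac2{\sqrt3}e_r\cdot v$ is a constant $a_\ell$ on each line $\ell=(r,i)$. These constants can be chosen freely. Let $\theta_T$ be $\chi_T$ times the angular velocity of $T$. The linearization of \eqref{eq:A} gives
\[
\theta=\Sigma a,\qquad\text{where }(\Sigma a)_T=\sum_{\ell\ni T}a_\ell ,
\]
and $\theta$ determines $v$ up to translation. We identify the $N$-periodic GH modes with the space $\cG_N$ of all $\Sigma a$ with $a$ of period $N$ in $i$.

For periodic functions, $\av{\cdot}$ denotes the average, $\av{\cdot}_\ell$ the average on the line $\ell$, and $\|\cdot\|$ the root mean square. Let $\cH$ be the space of triples $w=(w^1,w^2,w^3)$ of real functions on $\Z/N\Z$, with $\|w\|^2=\sum_r\|w^r\|^2$. The projection $P$ subtracts from each component its mean. Its range $\cH_0$ has dimension $3N-3$.

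On a random triangle, any two of the indices $i_1,i_2,i_3$ are independent and uniform modulo $N$. So a mode $\theta\in\cG_N$ is described by its \emph{line means} $w^r_i=\av\theta_{(r,i)}$, which are subject only to $\av{w^1}=\av{w^2}=\av{w^3}=:m$. We have
\begin{equation}\label{eq:coords}
\theta_T=w^1_{i_1}+w^2_{i_2}+w^3_{i_3}-2m,\qquad \|\theta\|^2=m^2+\|Pw\|^2 .
\end{equation}

The consistency condition of \cite{LK} asks that $\av{\theta^2}_\ell$ be the same on parallel lines. The common value is then $\av{\theta^2}$, so the condition reads $Q(\theta)=0$, where
\[
Q:\cG_N\to\cH_0,\qquad Q(\theta)_\ell=\av{\theta^2}_\ell-\av{\theta^2}.
\]
Expanding the square in \eqref{eq:coords} gives
\begin{equation}\label{eq:Q}
Q(\theta)^r=P\big[(w^r)^2+2\,w^{r+1}\star w^{r+2}\big],\qquad
(a\star b)_i=\frac1{2N}\sum_ja_j\,(b_{-i-j}+b_{1-i-j}).
\end{equation}
The form $\av{a\,(b\star c)}$ is the average of $a_{i_1}b_{i_2}c_{i_3}$ over the triangles, so it is symmetric in $a,b,c$. With $\hat a(k)=\frac1N\sum_ja_je^{-2\pi ijk/N}$ we have
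\begin{equation}\label{eq:star}
1\star b=\av b,\quad \|a\star b\|_\infty\le\|a\|\,\|b\|,\quad
|\widehat{a\star b}(k)|\le|\hat a(-k)|\,|\hat b(-k)|,\quad \|a\star b\|\le\|\hat a\|_\infty\|b\| .
\end{equation}

\subsection{Regular GH modes come from mechanisms}

As in \cite{LK}, an \emph{$N$-periodic mechanism} is a smooth family of states $u(x,t)=F(t)x+\varphi(x,t)$ starting at the identity, with $F$ symmetric and $\varphi$ of period $N$. A GH mode \emph{comes from} it if $\dot F(0)=0$ and the mode is $\dot\varphi(\cdot,0)$.

We call $\theta\in\cG_N$ \emph{regular} if $\theta\ne0$, $Q(\theta)=0$, and $DQ(\theta)$ is onto $\cH_0$. For the last property it suffices that $DQ(\theta)$ be injective on the hyperplane $m=0$, which we identify with $\cH_0$. For example, $\theta\equiv1$ is regular.

\begin{proposition}\label{prop:reg}
A GH mode that comes from an $N$-periodic mechanism is consistent. A regular mode comes from a real-analytic $N$-periodic mechanism, which is unique up to translations and reparametrization.
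\end{proposition}

\begin{proof}
Consider a state $Fx+\varphi(x)$ with $F$ symmetric. Adding the deformed edges along a line $\ell=(r,i)$ gives $e_r\cdot Fe_r=\av{\cos\phi}_\ell$. Hence all these line averages equal $c=\av{\cos\phi}$, and $F=cI$. (The isotropy of $F$ was proved in \cite{LK2}.) For this $c$, the functions $A_r$ in \eqref{eq:A} are periodic.

Given a periodic $f$, solve $\nabla_rA_r=M_r(f-\av f_\ell)$ on each line with $\av{A_r}_\ell=0$, and put $S_Nf=A_1+A_2+A_3$. By Lemma \ref{lem:line}, the profiles of the states under consideration are exactly the solutions of
\[
s=\vartheta-S_Ng(s)\ \text{ for some }\vartheta\in\cG_N,\qquad \av{g(s)}_\ell=\av{g(s)}\ \text{ for all }\ell .
\]
Near zero, the first equation determines an analytic function $s=\vartheta+O(\|\vartheta\|^2)$. The second then becomes an analytic equation $Q(\vartheta)+O(\|\vartheta\|^3)=0$ with values in $\cH_0$. This gives the first assertion, which is the result of \cite{LK}.

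Now let $\theta$ be regular. Substitute $\vartheta=t(\theta+\psi)$ with $\psi\perp\theta$, and divide the equation by $t^2$. Since $DQ(\theta)\theta=2Q(\theta)=0$, the map $DQ(\theta)$ is an isomorphism from $\theta^\perp$ to $\cH_0$. The implicit function theorem gives a locally unique analytic solution $\psi(t)$ with $\psi(0)=0$. Along it $s=t\theta+O(t^2)$ and $c=1+O(t^2)$, as required.
\end{proof}

In sections \ref{sec:count} and \ref{sec:dense}, $C$ and $c$ denote positive absolute constants, and
\[
\eps=8\sqrt{(\log N)/N}.
\]
We use Hoeffding's inequality \cite{Hoeffding}: an average of $N$ independent real variables with mean zero, bounded by $B$, exceeds $\tau$ in absolute value with probability at most $2e^{-N\tau^2/(2B^2)}$.

\section{How many periodic mechanisms are there?}\label{sec:count}

A \emph{sign pattern} is an element $\sigma\in\cH$ with all entries $\pm1$. It is \emph{admissible} if $\av{\sigma^r}>0$ for $r=1,2,3$. There are at most $8^{N-1}$ admissible patterns, with equality for odd $N$. The \emph{signature} of a GH mode is the array of signs of its line means; it records which way each line is twisted on average. A \emph{regular direction} is a line in $\cG_N$ spanned by a regular mode. By Proposition \ref{prop:reg}, each regular direction carries exactly one mechanism.

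\begin{theorem}\label{thm:count}
For every $N$ the following hold.
\begin{enumerate}[(i)]
\item The number of regular directions in $\cG_N$ lies between $(1-CN^{-1/10})\,8^{N-1}$ and $8^{N-1}$.
\item Normalize modes so that $\av\theta\ge0$. After at most $CN^{-1/10}8^{N-1}$ elements are removed from each side, the signature is a bijection from the regular directions to the admissible sign patterns.
\item The irreducible components of the complex projective variety $\{Q=0\}$, other than the real regular directions, have total degree at most $CN^{-1/10}8^{N-1}$.
\end{enumerate}
\end{theorem}

The idea is that the convolution in \eqref{eq:Q} is small when the signs are random. The equations then say that $(w^r)^2$ is nearly constant, and this holds whatever the signs are. The delicate point is the constraint that the three components have equal means, since these means are themselves small.

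\subsection{Construction of a mechanism from a sign pattern}

We call a sign pattern \emph{good} if, for $r=1,2,3$,
\begin{equation}\label{eq:good}
\|\hat\sigma^r\|_\infty\le\eps,\qquad \|\sigma^r\star\sigma^{r+1}\|_\infty\le\eps,\qquad
|\av{\sigma^1(\sigma^2\star\sigma^3)}|\le\eps^2,\qquad |\av{\sigma^r}|\ge N^{-3/5}.
\end{equation}

\begin{lemma}\label{lem:sign}
For large $N$, every good admissible pattern is the signature of a regular mode with positive mean.
\end{lemma}

\begin{proof}
Let $m=\min_r\av{\sigma^r}$. For $\omega\in\mathbb C^3$ with $|\omega_r|\le\frac12$, put
\[
\alpha_r=(1+\omega_r)\,m/\av{\sigma^r}.
\]
Since $N^{-3/5}\le\av{\sigma^r}\le\eps$, we have $N^{-1/9}\le|\alpha_r|\le\frac32$ for large $N$.

\emph{Step 1: solving the quadratic equations.} We seek a complex solution $w^r=\alpha_r\sigma^r+v^r$ of
\begin{equation}\label{eq:alpha}
(w^r)^2+2\,w^{r+1}\star w^{r+2}=\alpha_r^2,\qquad r=1,2,3 .
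\end{equation}
This is the fixed point problem
\[
v^r=\Psi(v)^r:=-\frac{\sigma^r}{\alpha_r}\Big[\tfrac12(v^r)^2+w^{r+1}\star w^{r+2}\Big].
\]
Expanding the convolution and using \eqref{eq:star} and \eqref{eq:good}, we obtain
\begin{align*}
\|\Psi(v)\|&\le CN^{1/9}\big(\eps+(\eps+\|v\|_\infty)\|v\|\big),\\
\|\Psi(v)\|_\infty&\le CN^{1/9}\big(\eps+\|v\|+\|v\|_\infty^2\big),\\
\|\Psi(v)-\Psi(\tilde v)\|&\le CN^{1/9}\big(\eps+\|v\|_\infty+\|\tilde v\|_\infty\big)\|v-\tilde v\| .
\end{align*}
Therefore, for a large constant $C_1$ and all large $N$, the map $\Psi$ is a contraction of the closed set
\[
\{v:\ \|v\|\le C_1N^{1/9}\eps,\ \ \|v\|_\infty\le N^{-1/5}\}.
\]
Its fixed point $v(\omega)$ is holomorphic in $\omega$, and is real for real $\omega$. The linearization of \eqref{eq:alpha} in $w$ is $2\alpha\sigma(1-D\Psi)$, which is invertible.

\emph{Step 2: making the means equal.} Average the fixed point equation. By the symmetry of the trilinear form, a term such as $\av{\sigma^1(\sigma^2\star v^3)}$ equals $\av{v^3(\sigma^1\star\sigma^2)}$, so it is at most $\eps\|v\|$ in modulus. Together with the third bound in \eqref{eq:good}, this gives
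\[
|\av{v^r}|\le CN^{1/9}\big(\eps^2+\eps\|v\|+\|v\|^2\big)\le CN^{-2/3}\log N=o(m).
\]
Now $\av{w^r}=m(1+\omega_r)+\av{v^r}$. So the three means equal $m$ when $\omega$ is a fixed point of the map $\omega\mapsto-(\av{v^r(\omega)}/m)_r$. This map is $o(1)$ on the polydisc of radius $\frac12$. By Cauchy's estimates, its derivative is $o(1)$ on the polydisc of radius $\frac14$. Hence it has a real fixed point.

For this $\omega$, the triple $w$ gives the line means of a consistent mode $\theta$ with mean $m>0$. Its signature is $\sigma$, because $\|v\|_\infty<\min_r\alpha_r$.

\emph{Step 3: regularity.} Suppose that $\dot w\in\cH_0$ and $DQ(\theta)\dot w=0$. Then the derivative of the left side of \eqref{eq:alpha} in the direction $\dot w$ is a constant for each $r$. Choose $\dot\omega$ so that the right side has the same derivative. By the invertibility in Step 1, $\dot w=D_\omega w\,\dot\omega$. Taking means and using Step 2 gives $0=m(\dot\omega+o(|\dot\omega|))$. Thus $\dot\omega=0$ and $\dot w=0$.
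\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We use the refined B\'ezout theorem \cite[Example 12.3.1]{Fulton}: the degrees of the irreducible components of an intersection of projective hypersurfaces add up to at most the product of the degrees of the hypersurfaces. For $\{Q=0\}$ this bound is $2^{3N-3}=8^{N-1}$. A regular direction is an isolated complex solution, so it is a component. This proves the upper bound.

For the rest we may assume that $N$ is large. Choose $\sigma$ uniformly at random. The first three conditions in \eqref{eq:good} fail with probability $O(N^{-2})$, by Hoeffding's inequality and a union bound. For the second we condition on one factor; for the third we condition on $\sigma^2,\sigma^3$ and use the second. The fourth condition fails with probability $O(N^{-1/10})$, since each value of $\sum_i\sigma^r_i$ has probability $O(N^{-1/2})$.

Goodness is unchanged when any one $\sigma^r$ is replaced by $-\sigma^r$. So exactly one eighth of the good patterns are admissible, and their number is at least $(1-CN^{-1/10})8^{N-1}$. Lemma \ref{lem:sign} assigns a regular direction to each of them. These directions are distinct, since the modes have positive means and different signatures. Comparing with the B\'ezout bound gives (i), (ii) and (iii).
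\end{proof}

\subsection{The remaining mechanisms}

There are also non-regular mechanisms, such as the three-parameter family of period two in \cite{LK}. Theorem \ref{thm:count}(iii) bounds the part of $\{Q=0\}$ where their tangents can lie. We show next that they too are described by signs, up to an amount of information that is negligible in comparison.

\begin{proposition}\label{prop:cover}
For each $\eta>0$ there is a constant $C_\eta$ with the following property. For every $N\ge2$ there is a set of at most $N^{C_\eta}$ nonnegative elements $\rho\in\cH$, such that the line means $w$ of any consistent mode with $\|\theta\|=1$ satisfy $\|\,|w|-\rho\,\|\le\eta$ for one of them. In particular, the set of all such $w$ is covered by $8^NN^{C_\eta}$ balls of radius $\eta$.
\end{proposition}

\begin{proof}
Let $q=(w^r)^2$. By \eqref{eq:Q} and \eqref{eq:star}, $\sum_k|\hat q(k)|\le\|w^r\|^2+2\|w^{r+1}\|\|w^{r+2}\|\le3$. Given $\tau>0$, at most $3/\tau$ coefficients exceed $\tau$ in modulus. Round these to a grid of mesh $\tau$ and discard the others. The resulting function $\tilde q$ satisfies $\|q-\tilde q\|\le C\sqrt\tau$, and it belongs to a list of at most $N^{C_\tau}$ functions. With $\rho^r=|\tilde q|^{1/2}$ we have $\|\,|w^r|-\rho^r\|^2\le\av{|q-\tilde q|}\le C\sqrt\tau$. Take $\tau=c\eta^4$.
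\end{proof}

\section{Which GH modes are close to linearizations of periodic mechanisms?}\label{sec:dense}

A consistent mode may be highly degenerate, and then Proposition \ref{prop:reg} does not apply to it. We show that there is nevertheless a regular mode nearby. The estimate is uniform over all modes of a given period, and it also covers modes that are only approximately consistent.

\begin{theorem}\label{thm:dense}
Let $\theta\in\cG_N$ be normalized by $\max_\ell\av{\theta^2}_\ell=1$, and put $\Delta=1-\av{\theta^2}$. There is a regular mode $\theta^*\in\cG_N$ with
\[
\|\theta^*-\theta\|^2\le3\Delta+CN^{-1/15}.
\]
In particular, every consistent $\theta\in\cG_N$ is within distance $CN^{-1/30}\|\theta\|$ of a GH mode that comes from an $N$-periodic mechanism.
\end{theorem}

\begin{corollary}\label{cor:closure}
A periodic GH mode is a mean-square limit of GH modes that come from periodic mechanisms if and only if it is consistent.
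\end{corollary}

\begin{proof}
If $\theta\in\cG_N$ is consistent, apply Theorem \ref{thm:dense} in $\cG_{kN}$ and let $k\to\infty$. Conversely, let $\theta^*$ be consistent. Working with a common period, we find $\av{|Q(\theta)^r|}\le2\av{|\theta^2-\theta^{*2}|}$. The right side tends to zero as $\theta^*\to\theta$, and the left side does not depend on the choice of period.
\end{proof}

The proof of the theorem has three stages. We first enlarge the amplitude on each line slightly, and choose the signs at random so that the expected value of the mode is almost unchanged. We then show that a small shift of this expected value makes the linearized equations well conditioned. Finally we correct to an exact solution.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Since $\theta\equiv1$ is regular, we may assume that $N$ is large. Set $\eta=N^{-1/30}$. Let $\bar w$ be the line means of $\theta$ and $m=\av\theta$, so that $|\bar w|\le1$. Define $\rho\in\cH$ by
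\[
\rho_\ell=\big(\bar w_\ell^2+1-\av{\theta^2}_\ell+\eta^2\big)^{1/2}.
\]
Then $\eta\le\rho\le2$, and $|\bar w+h|\le\rho$ whenever $0\le h\le\eta^2/3$. By \eqref{eq:Q},
\begin{equation}\label{eq:rho}
P\big[(\rho^r)^2+2\,\bar w^{r+1}\star\bar w^{r+2}\big]=0 .
\end{equation}
Elements of $\cH$ will also be regarded as diagonal operators. For $w\in\cH$ define
\[
(K_wv)^r=P\big[w^{r+1}\star v^{r+2}+w^{r+2}\star v^{r+1}\big].
\]
This operator is symmetric, vanishes on $\cH_0^\perp$, and depends only on $Pw$. By \eqref{eq:star},
\[
\|K_w\|\le C\|\hat w\|_\infty,\qquad \|K_w\|_{HS}+\|K_w\|_{2\to\infty}\le C\|w\|.
\]
Here $HS$ is the Hilbert--Schmidt norm and $2\to\infty$ is the operator norm from $\|\cdot\|$ to $\|\cdot\|_\infty$.

Choose $\tau\in(0,1/N]$ so that $K=K_{\bar w}+\tau P$ is invertible on $\cH_0$. We still have $\|K\|_{HS}+\|K\|_{2\to\infty}\le C$. Let $K^+$ be the inverse of $K$ on $\cH_0$, extended by zero on $\cH_0^\perp$.

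\emph{Step 1: choosing the shift $h$.} Put $D_h=(\bar w+h)/\rho^2$ and $Z=\rho\,(K^++D_0)\,\rho$. Then $Z$ is symmetric and
\[
K^++D_h=\rho^{-1}(Z+h)\rho^{-1}.
\]
We count the eigenvalues of $Z$ in $[-\eta^2,\eta^2]$. If $\psi$ lies in the corresponding spectral subspace, then $q=\rho\psi$ satisfies
\[
\|K^+q\|=\|\rho^{-1}Z\psi-(\bar w/\rho)\psi\|\le2\|\psi\|\le(2/\eta)\|q\| .
\]
This inequality fails for every nonzero $q$ in the span of the eigenvectors of $K|_{\cH_0}$ with eigenvalue smaller than $\eta/2$ in modulus. That span has codimension at most $3+4\eta^{-2}\|K\|_{HS}^2$. Hence $Z$ has at most $C\eta^{-2}$ eigenvalues in the interval.

It follows that we can fix $h\in[0,\eta^2/3]$ so that $-h$ is at distance at least $c\eta^4$ from the spectrum of $Z$. Then $Y=(K^++D_h)^{-1}$ satisfies $\|Y\|\le C\eta^{-4}$. Since $PY=K(1-D_hY)$ and $|D_h|\le1/\eta$, we also have $\|Y\|_{2\to\infty}\le C\eta^{-5}$. Equivalently, the rows $Y_\ell$ of the symmetric $3N\times3N$ matrix $Y$ have Euclidean lengths
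\begin{equation}\label{eq:rows}
|Y_\ell|^2\le C\eta^{-10}/N .
\end{equation}

\emph{Step 2: choosing the signs.} Let $w_\ell\in\{\rho_\ell,-\rho_\ell\}$ be independent random variables with $\mathbb Ew_\ell=\bar w_\ell+h$, and put $\xi=w-\bar w-h$. Then
\[
\mathbb E\|\xi\|^2=\sum_r\av{(\rho^r)^2-(\bar w^r+h)^2}\le3\Delta+C\eta^2 .
\]
By Hoeffding's inequality, with probability tending to one,
\begin{equation}\label{eq:rand}
\|\hat\xi\|_\infty\le C\eps,\qquad
\big\|P[w^r\star w^{r+1}-\bar w^r\star\bar w^{r+1}]\big\|_\infty\le C\eps,\qquad
\|\xi\|^2\le3\Delta+C\eta^2 .
\end{equation}
For the middle estimate, the expression equals $P[\xi^r\star w^{r+1}+(\bar w^r+h)\star\xi^{r+1}]$, and we condition on $w^{r+1}$ in the first term.

The diagonal matrix $W=w^{-1}-D_h$ has independent entries bounded by $2/\eta$. They have mean zero, because $w^{-1}=w/\rho^2$. By \eqref{eq:rows},
\[
\mathbb E\|YWY\|_{HS}^2=\sum_\ell\mathbb E[W_\ell^2]\,|Y_\ell|^4\le C\eta^{-22}/N .
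\]
We may therefore fix a realization $w$ for which \eqref{eq:rand} holds and $\|YWY\|\le C\eta^{-11}N^{-1/2}$. Then $\|(YW)^2\|\le C\eta^{-12}N^{-1/2}\le\frac12$. Since $K^++w^{-1}=Y^{-1}(1+YW)$, we obtain
\begin{equation}\label{eq:inv}
(K^++w^{-1})^{-1}=\big(1-(YW)^2\big)^{-1}(Y-YWY),\qquad \|(K^++w^{-1})^{-1}\|\le C\eta^{-4}.
\end{equation}

\emph{Step 3: the linearized equations.} Suppose that $v\in\cH_0$ and $P(wv)+Kv=f$. Put $q=Kv-(1-P)(wv)$. Then $K^+q=v$ and $wv=f-q$, so $(K^++w^{-1})q=w^{-1}f$. By \eqref{eq:inv}, $\|q\|\le C\eta^{-5}\|f\|$, and hence
\begin{equation}\label{eq:lin}
\|v\|\le C\eta^{-6}\|f\| .
\end{equation}
We have $\|K_w-K\|\le\|K_\xi\|+\tau\le C\eps=o(\eta^6)$. So \eqref{eq:lin} remains true with $K_w$ in place of $K$.

Define a quadratic map $\cF:\cH\to\cH$ by
\[
\cF(z)^r=P\big[\tfrac12(z^r)^2+z^{r+1}\star z^{r+2}\big]+\av{z^r}-(m+h).
\]
Its derivative is $D\cF(w)v=P(wv)+K_wv+(1-P)v$. If $D\cF(w)v=f$, then $(1-P)v=(1-P)f$. Applying \eqref{eq:lin} to $Pv$ gives $\|v\|\le C\eta^{-6}\|f\|_\infty$. The identity $wv=Pf-K_wv+(1-P)(wv)$ then gives
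\[
\|v\|_\infty\le C\eta^{-7}\|f\|_\infty .
\]

\emph{Step 4: an exact solution.} By \eqref{eq:rho} and \eqref{eq:rand}, $\|\cF(w)\|_\infty\le C\eps$. The second derivative of $\cF$ is bounded in the supremum norm, and $\eta^{-14}\eps\to0$. So $z\mapsto z-D\cF(w)^{-1}\cF(z)$ is a contraction of a supremum-norm ball about $w$ of radius $C\eta^{-7}\eps\le\eta^2$. Its fixed point $w^*$ is a nonzero solution of $\cF(w^*)=0$, and $D\cF(w^*)$ is invertible.

Thus $w^*$ gives the line means of a consistent mode $\theta^*$ with mean $m+h$. This mode is regular, since $DQ(\theta^*)=2D\cF(w^*)$ on $\cH_0$. Finally, \eqref{eq:coords} and \eqref{eq:rand} give
\[
\|\theta^*-\theta\|^2\le h^2+(\|\xi\|+C\eta^2)^2\le3\Delta+C\eta^2 .\qedhere
\]
\end{proof}

\section{Non-periodic mechanisms: every GH mode comes from one}\label{sec:all}

We now drop periodicity. For $R\ge1$, let $\Lambda_R$ be the set of lines $(r,i)$ with $|i|\le R$. Let $\cP_R$ be the hexagonal patch of triangles whose three lines all belong to $\Lambda_R$.

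\begin{theorem}\label{thm:all}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}[(i)]
\item For each $R$ and all sufficiently small $t>0$, every state of $\cP_R$ with angles at most $t$ is the restriction of a state of the whole lattice with angles at most $C_0\sqrt t$.
\item Let $v$ be any first-order flex of the infinite lattice. There are $t_0>0$ and states $u_t$, $|t|\le t_0$, with angles at most $C_0\sqrt{|t|}$, such that for every node $x$ the path $t\mapsto u_t(x)$ is continuous on $[-t_0,t_0]$, is real-analytic near $t=0$, and satisfies
\[
u_0(x)=x,\qquad \frac{d}{dt}\Big|_{t=0}u_t(x)=v(x).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The differentiability in (ii) cannot be uniform in space unless the mode is consistent. Suppose that $\theta$ is periodic and $\sup_T|s_T(t)-t\theta_T|=o(t)$. Two parallel lines stay a bounded distance apart, so their average contractions agree. These contractions are $\frac12t^2\av{\theta^2}_\ell+o(t^2)$, and hence $Q(\theta)=0$.
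\end{remark}

We start from a twisted Kagome lattice with profile $\delta$, where $\delta$ is small but much larger than $t$. On each line that meets the patch we place a kink, along which the profile passes from $-\delta$ to $\delta$. Sliding the kinks gives one free parameter per line, which is what is needed to match an arbitrary state of the patch. As $t\to0$, more kinks are brought in from infinity, so that larger and larger patches are matched.

\subsection{Linear estimates}

In this section and the Appendix, $\|\cdot\|_2$ is the unnormalized $l^2$ norm. Functions on a line are extended by zero when they are used as functions on all triangles. We set
\[
\gamma=g(\delta),\qquad \beta=g'(\delta)=\tfrac2{\sqrt3}\,\delta\,(1+O(\delta^2)),\qquad
\|y\|_*=\|y\|_2+\beta^{-1/2}\|y\|_\infty .
\]
The first lemma solves the equations linearized at the twisted lattice. It also shows that a solution on a single line can be completed to the plane by a small correction. It is proved in the Appendix.

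\begin{lemma}\label{lem:green}
For $0<\beta\le\frac12$ there are linear operators $G:l^2\to l^2$ and $E_\ell:l^2(\ell)\to l^2$, norm-continuous in $\beta$, with
\[
\|Gh\|_*\le C\beta^{-1}\|h\|_2,\qquad \|E_\ell f\|_*\le C\beta^{-1/2}\log(1/\beta)\,\|f\|_2 ,
\]
and with the following properties.
\begin{enumerate}[(i)]
\item The pair $(h-\beta Gh,\,Gh)$ is compatible.
\item If $f\in l^2(\ell)$, $\nabla\alpha=Mf$ on $\ell$, and $\alpha(p)\to0$ as $p\to+\infty$, then the pair $(f-\beta E_\ell f,\ \alpha+E_\ell f)$ is compatible.
\end{enumerate}
\end{lemma}

For $z\in\R$, define the approximate kink
\[
\kappa(p)=\delta\tanh\big(\tfrac\beta2(p-z)+\operatorname{artanh}\tfrac23\big),\qquad V=g'(\kappa).
\]
It satisfies $\kappa(z)=\frac23\delta$. Both $\kappa'$ and $\gamma-g(\kappa)$ equal $\frac1{\sqrt3}(\delta^2-\kappa^2)(1+O(\delta^2))$, and $|\kappa'''|\le C\beta^2(\delta^2-\kappa^2)$. The error formula for the trapezoidal rule therefore gives, uniformly in $z$,
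\begin{equation}\label{eq:kink}
\|\gamma-g(\kappa)\|_2\le C\beta^{3/2},\qquad \|\nabla\kappa-M(\gamma-g(\kappa))\|_2\le C\beta^{7/2}.
\end{equation}
For a sequence $\zeta$, we write $\zeta[z]$ for the value at $z$ of its piecewise linear interpolant.

\begin{lemma}\label{lem:ode}
For small $\delta$, any $k\in l^2(\Z)$ and any $b\in\R$, the problem $\nabla\zeta+M(V\zeta)=k$, $\zeta[z]=b$ has a unique solution. It satisfies $\|\zeta\|_*\le C(\beta^{-1}\|k\|_2+\beta^{-1/2}|b|)$.
\end{lemma}

\begin{proof}
The equation reads
\[
\big(1+\tfrac12V(p+1)\big)\zeta(p+1)=\big(1-\tfrac12V(p)\big)\zeta(p)+k(p).
\]
With $p_0=\lfloor z\rfloor$, the condition $\zeta[z]=b$ determines $\zeta(p_0)$, and $|\zeta(p_0)|\le C(|b|+\|k\|_2)$.

We have $|V|\le\beta$ everywhere, $V\ge\beta/2$ for $p\ge z$, and $V\le-\beta/2$ for $p\le z-C/\beta$. So the recurrence is stable when solved away from $p_0$ in either direction:
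\[
|\zeta(p)|\le Ce^{-c\beta|p-p_0|}|\zeta(p_0)|+C\sum_qe^{-c\beta|p-q|}|k(q)| .
\]
Young's inequality bounds $\|\zeta\|_2$, and the Cauchy--Schwarz inequality bounds $\|\zeta\|_\infty$.
\end{proof}

\subsection{A twisted lattice with finitely many kinks}

Let $\Lambda$ be a finite set of lines. Constants may now depend on $\Lambda$. For each $\ell\in\Lambda$ choose $z_\ell\in\R$ and $b_\ell$ with $|b_\ell|\le\beta^{5/4}$, and let $\kappa_\ell$ be the kink with $z=z_\ell$. The unknowns are $\zeta_\ell\in l^2(\ell)$ and $y\in l^2$. We define
\begin{gather*}
\alpha_\ell=\kappa_\ell+\zeta_\ell,\qquad f_\ell=g(\delta+y)-g(\alpha_\ell+y)\qquad\text{on }\ell,\\
s=\delta+\sum_{\ell\in\Lambda}(\alpha_\ell-\delta)1_\ell+y,\qquad
h=\gamma-g(s)+\beta y-\sum_{\ell\in\Lambda}f_\ell ,
\end{gather*}
and consider the system
\begin{equation}\label{eq:sys}
\nabla\alpha_\ell=Mf_\ell,\qquad \zeta_\ell[z_\ell]=b_\ell,\qquad y=Gh+\sum_{\ell\in\Lambda}E_\ell f_\ell .
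\end{equation}

\begin{proposition}\label{prop:kinks}
For small $\delta$, uniformly in $z$ and $b$, the system \eqref{eq:sys} has exactly one solution with
\begin{equation}\label{eq:ball}
\|y\|_*\le\beta^{7/8},\qquad \|\zeta_\ell\|_*\le\beta^{5/8}.
\end{equation}
It has the following properties.
\begin{enumerate}[(i)]
\item The function $s$ is the profile of a state, and $|s|\le7\delta$.
\item If $b$ changes by $\Delta b$, then $\|\Delta\zeta_\ell\|_\infty\le C|\Delta b|$ and $\|\Delta y\|_\infty\le C\beta^{3/8}|\Delta b|$.
\item Each $s_T$ is continuous in $(\delta,z,b)$. This remains true when some $z_\ell$ are allowed to take the value $-\infty$, with the convention that these lines are removed from $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the first equation as $\nabla\zeta_\ell+M(V_\ell\zeta_\ell)=k_\ell$, where $k_\ell=M(f_\ell+V_\ell\zeta_\ell)-\nabla\kappa_\ell$. Given $(\zeta,y)$ in the ball \eqref{eq:ball}, we define a new pair $(\zeta',y')$. The function $\zeta'_\ell$ is obtained from Lemma \ref{lem:ode} with data $k_\ell,b_\ell$, and $y'$ is the right side of the last equation in \eqref{eq:sys}.

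On the ball, $\|y\|_\infty\le\beta^{11/8}$ and $\|\zeta_\ell\|_\infty\le\beta^{9/8}$. In particular $|s|\le7\delta$. Taylor's formula gives
\[
f_\ell+V_\ell\zeta_\ell=\gamma-g(\kappa_\ell)+(\beta-V_\ell)y+O(y^2+\zeta_\ell^2).
\]
With \eqref{eq:kink}, this yields $\|k_\ell\|_2\le C\beta^{7/4}$ and $\|f_\ell\|_2\le C\beta^{3/2}$.

On a triangle that lies on at most one line of $\Lambda$, the definitions give
\[
h=g(\delta)+\beta y-g(\delta+y)=O(y^2).
\]
There are at most $|\Lambda|^2$ other triangles, and on these $|h|\le C\beta^2$. Hence $\|h\|_2\le C\beta^2$. Lemmas \ref{lem:green} and \ref{lem:ode} now give $\|\zeta'_\ell\|_*\le C\beta^{3/4}$ and $\|y'\|_*\le C\beta\log(1/\beta)$. So the ball is mapped into itself.

For the difference of two inputs, put $\|\Delta\zeta\|_*=\max_\ell\|\Delta\zeta_\ell\|_*$. The same formulas give
\begin{gather*}
\|\Delta k_\ell\|_2\le C\big(\beta\|\Delta y\|_*+\beta^{9/8}\|\Delta\zeta\|_*\big),\qquad
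\|\Delta f_\ell\|_2\le C\beta\big(\|\Delta y\|_*+\|\Delta\zeta\|_*\big),\\
\|\Delta h\|_2\le C\beta^{11/8}\|\Delta y\|_*+C\beta^{3/2}\big(\|\Delta y\|_*+\|\Delta\zeta\|_*\big).
\end{gather*}
The last term accounts for the triangles that lie on several lines of $\Lambda$. Consequently
\begin{align*}
\|\Delta\zeta'\|_*&\le C\big(\|\Delta y\|_*+\beta^{1/8}\|\Delta\zeta\|_*+\beta^{-1/2}|\Delta b|\big),\\
\|\Delta y'\|_*&\le C\beta^{3/8}\big(\|\Delta y\|_*+\|\Delta\zeta\|_*\big).
\end{align*}
For fixed $b$, the map is thus a contraction in the norm $\|y\|_*+\beta^{1/4}\|\zeta\|_*$, with constant $C\beta^{1/8}$. This proves existence and uniqueness. Applied to two fixed points, the same inequalities prove (ii).

To prove (i), we add the compatible pairs
\[
(0,\delta),\qquad (h-\beta Gh,\,Gh),\qquad \big(f_\ell-\beta E_\ell f_\ell,\ (\alpha_\ell-\delta)1_\ell+E_\ell f_\ell\big)\quad(\ell\in\Lambda).
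\]
Their sum is $(\gamma-g(s),s)$, so Lemma \ref{lem:line} applies.

For (iii), take a convergent sequence of parameters. Along a subsequence, $\zeta_\ell$, $y$, $f_\ell$ and $h$ converge pointwise and weakly in $l^2$. The limit satisfies \eqref{eq:ball} and \eqref{eq:sys}, except that the condition at $z_\ell$ is lost if $z_\ell\to-\infty$. On such a line $\kappa_\ell\to\delta$, and the limiting equation is
\[
\nabla\zeta_\ell=M\big(g(\delta+y)-g(\delta+y+\zeta_\ell)\big)=-M(\tilde V\zeta_\ell),\qquad \beta/2\le\tilde V\le2\beta .
\]
Its nonzero solutions grow exponentially as $p\to-\infty$. So $\zeta_\ell=0$ and $f_\ell=0$, and the line drops out of the system. Uniqueness now identifies the limit.
\end{proof}

\subsection{Matching a state of a finite patch}

We need some elementary facts about $\cP_R$. It is connected, since from any triangle other than $(0,0,0)$ we can step to a neighbor by moving one index towards zero. Each line of $\Lambda_R$ meets $\cP_R$ in an interval of positions $p$, and this interval contains $p=0$.

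Consider $\Sigma$ as a map from $\R^{\Lambda_R}$ to $\R^{\cP_R}$. If $\Sigma a=0$, comparing $(i,-i,0)$ with $(i+1,-i,0)$ shows that $a_{(1,i)}$ is independent of $i$, and similarly for the other two families. So $\Sigma$ maps the subspace
\[
\mathcal B_R=\{b\in\R^{\Lambda_R}:\ b_{(1,0)}=b_{(2,0)}=0\}
\]
bijectively onto its range. Let $\Pi_R$ be the orthogonal projection onto this range.

Given $f$ on $\cP_R$, solve $\nabla_rA_r=M_rf$ with $A_r=0$ at $p=0$, and put $S^0f=A_1+A_2+A_3$. By Lemma \ref{lem:line} with $\gamma=0$, the profiles of states of $\cP_R$ are the solutions of
\begin{equation}\label{eq:patch}
s=\Sigma a-S^0g(s),\qquad a\in\R^{\Lambda_R}.
\end{equation}
In particular $(1-\Pi_R)s=-(1-\Pi_R)S^0g(s)$. Since $g'(0)=0$, two sufficiently small profiles with the same projection $\Pi_Rs$ are equal.

\begin{lemma}\label{lem:match}
Let $\Lambda$ be $\Lambda_R$ or $\Lambda_{R+1}$, and let $\delta$ be small enough, depending on $R$. Put $z_\ell=0$ for $\ell\in\Lambda_R$, and fix any $z_\ell\in[-\infty,0]$ and $|b_\ell|\le\beta^{5/4}$ on the other lines of $\Lambda$. Let $s^*$ be the profile of a state of $\cP_R$ with $|s^*|\le\beta^{11/8}$.

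Then there is exactly one $b\in\mathcal B_R$ with $\|b\|_\infty\le\beta^{5/4}$ for which the profile $s$ of Proposition \ref{prop:kinks} equals $s^*$ on $\cP_R$. Each value of this profile depends continuously on $\delta$, $s^*$ and the parameters of the other lines.
\end{lemma}

\begin{proof}
For $\ell\in\Lambda_R$ we have $\alpha_\ell(0)=\frac23\delta+b_\ell$. Every triangle of $\cP_R$ lies on three such lines, so the terms in $\delta$ cancel:
\[
s=\Sigma b+e(b)\ \text{ on }\cP_R,\qquad e(b)_T=y_T+\sum_{\ell\ni T}\big(\alpha_\ell(T)-\alpha_\ell(0)\big).
\]
We have $\nabla\alpha_\ell=Mf_\ell$, with $|f_\ell|\le C\beta^2$ and $|\Delta f_\ell|\le C\beta|\Delta b|$. Together with Proposition \ref{prop:kinks}(ii), this shows that $|e|\le C\beta^{11/8}$ and that $e$ has Lipschitz constant $C\beta^{3/8}$.

Both $s$ and $s^*$ are small profiles on $\cP_R$. So they agree there exactly when
\[
\Sigma b=\Pi_R\big(s^*-e(b)\big).
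\]
After inverting $\Sigma$ on $\mathcal B_R$, this is a fixed point equation for a contraction of the box $\|b\|_\infty\le\beta^{5/4}$. Continuity follows from the compactness of the box, uniqueness, and Proposition \ref{prop:kinks}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $\delta=\sqrt t$. For any constant $C$, we have $Ct\le\beta^{11/8}$ when $t$ is small. Part (i) therefore follows from Lemma \ref{lem:match}, after a translation.

For (ii), let $(a_\ell)$ be the constants associated with $v$. Let $s^R(t)$ be the small solution of \eqref{eq:patch} on $\cP_R$, with $ta$ in place of $a$. It is analytic near $t=0$, and $s^R(t)=t\Sigma a+O(t^2)$. For small $t$, uniqueness shows that $s^R(t)$ restricts to $s^{R'}(t)$ for every $R'<R$.

Choose $t_1>t_2>\cdots\to0$ so that, for $0<t\le t_R$, these restriction identities hold and Lemma \ref{lem:match} applies to $\cP_R$ with $\delta=\sqrt t$ and $s^*=s^R(t)$. Define $s(t_R)$ by that lemma with $\Lambda=\Lambda_R$, and call the resulting parameter $b^R$.

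For $t_{R+1}\le t\le t_R$ we take $\Lambda=\Lambda_{R+1}$. On the six lines of $\Lambda_{R+1}\setminus\Lambda_R$ we keep $b_\ell=b^{R+1}_\ell$. This is allowed because $\beta$ increases with $t$. On these lines we let $z_\ell$ move continuously from $0$ at $t=t_{R+1}$ to $-\infty$ at $t=t_R$. We define $s(t)$ by Lemma \ref{lem:match}, matching $s^R(t)$ on $\cP_R$.

At $t=t_R$ the six lines drop out, so the two definitions of $s(t_R)$ agree. At $t=t_{R+1}$, the restriction of $b^{R+1}$ to $\Lambda_R$ solves the matching problem on $\cP_R$. By uniqueness, the two definitions agree there too.

We have obtained profiles $s(t)$ for $0<t\le t_1$, continuous on each triangle, with $|s(t)|\le7\sqrt t$. For every $R$ they satisfy $s(t)=s^R(t)$ on $\cP_R$ when $t\le t_R$. Put $s(0)=0$, and define $s(t)$ for $t<0$ by the same construction applied to $-v$. Then each $s_T(t)$ is analytic near $t=0$, with derivative $(\Sigma a)_T$ at $0$.

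Finally, fix a node $x_0$, and let $u_t$ be the state with profile $s(t)$ and $u_t(x_0)=x_0+tv(x_0)$. The position of any other node is obtained by adding finitely many rotated edges. It is therefore continuous in $t$ and analytic near $t=0$, with derivative $v(x)$.
\end{proof}

\begin{remark}
We close by noting the limits of these results. Theorems \ref{thm:count} and \ref{thm:dense} are asymptotic in $N$. They do not list the mechanisms of a given period, and the B\'ezout bound does not count the branches that may issue from non-regular directions. They also give no range of $t$ that is uniform in $N$. In Theorem \ref{thm:all}(ii), the interval of analyticity depends on the node, and outside it we have proved only continuity.
\end{remark}

\appendix
\section{Appendix: proof of Lemma \ref{lem:green}}

Define the Fourier transform of $f\in l^2$ to be the vector
\[
\hat f(\xi)=\Big(\sum_{\chi_T=1}f(T)e^{-i\xi\cdot T},\ \sum_{\chi_T=-1}f(T)e^{-i\xi\cdot T}\Big),\qquad \xi=(0,\xi_2,\xi_3),
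\]
where $(\xi_2,\xi_3)$ ranges over a two-dimensional torus. Put $\omega_r=\xi_{r+2}-\xi_{r+1}$. These three angles have sum zero, and any two of them are coordinates on the torus. The shift $U_r$ becomes the unitary matrix
\[
U_r=\begin{pmatrix}0&e^{i\xi_{r+2}}\\ e^{-i\xi_{r+1}}&0\end{pmatrix},\qquad U_r^2=e^{i\omega_r}.
\]
Set $c_r=\cot(\omega_r/2)$ and $d_r=|e^{i\omega_r}-1|$, so that $|c_r|\le2/d_r$. For almost every $\xi$, the matrix
\[
I_r=\nabla_r^{-1}M_r=\frac{c_r}{2i}(1+U_r)-\frac12U_r
\]
is defined. It is skew-Hermitian, being a Cayley transform of $U_r$. Let $S=I_1+I_2+I_3$ and $J=(1+\beta S)^{-1}$, so that $\|J\|\le1$. We claim that
\begin{equation}\label{eq:symbol}
\|JI_r\|+\|I_rJ\|\le\frac{C}{\beta+d_r}.
\end{equation}

Let $q$ be an index for which $d_q$ is smallest, and put $B=\frac1{2i}(1+U_q)$. The numbers $d_r$ are the sides of the triangle with vertices $e^{i\xi_1},e^{i\xi_2},e^{i\xi_3}$. So for $r\ne q$ we have $\|U_r-U_q\|\le\max_jd_j\le2d_r$. It follows that, for all $r$,
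\[
I_r=c_rB+O(1),\qquad S=\lambda B+O(1),\qquad\text{where }\lambda=c_1+c_2+c_3 .
\]
Since the angles have sum zero, $c_1c_2+c_2c_3+c_3c_1=1$. Hence $\lambda^2=\sum c_r^2+2$, and $|c_r|\le|\lambda|$. Moreover
\[
\beta\lambda JB=\beta JS+O(\beta)=1-J+O(\beta),
\]
so $\|JB\|\le\min\{1,C/(\beta|\lambda|)\}$. Therefore $\|JI_r\|\le C+C\min\{|c_r|,1/\beta\}$. The same argument applies to $I_rJ$, and \eqref{eq:symbol} follows.

Let $G$ be the operator with symbol $JS=SJ$. For a line $\ell$ parallel to $e_r$, let $E_\ell$ be the operator with symbol $J(S-I_r)$, restricted to functions on $\ell$. These operators map real functions to real functions. They are norm-continuous in $\beta$, by \eqref{eq:symbol} and the identity $J_\beta-J_{\beta'}=(\beta'-\beta)J_\beta SJ_{\beta'}$.

We use the elementary bounds
\[
\int_0^{2\pi}\frac{d\omega}{(\beta+|e^{i\omega}-1|)^2}\le\frac C\beta,\qquad
\int_0^{2\pi}\frac{d\omega}{\beta+|e^{i\omega}-1|}\le C\log\frac1\beta .
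\]
With \eqref{eq:symbol} they give $\|Gh\|_2\le C\beta^{-1}\|h\|_2$ and $\|Gh\|_\infty\le C\beta^{-1/2}\|h\|_2$. If $f$ is supported on $\ell$, then $|\hat f|$ depends only on $\omega_r$. The symbol of $E_\ell$ is the sum of the two terms $JI_j$ with $j\ne r$. Integrating each of them first in $\omega_j$, we get
\[
\|E_\ell f\|_2\le C\beta^{-1/2}\|f\|_2,\qquad \|E_\ell f\|_\infty\le C\log(1/\beta)\|f\|_2 .
\]
These are the asserted estimates.

For (i), define $A_r\in l^2$ by $\hat A_r=I_rJ\hat h$. Then $A_1+A_2+A_3=Gh$. Since $J=1-\beta JS$, we also have $\nabla_rA_r=M_r(h-\beta Gh)$.

For (ii), suppose first that $\alpha\in l^2(\ell)$. Then $\hat\alpha=I_r\hat f$. With $h=f+\beta\alpha$, the identity
\[
JS(1+\beta I_r)=I_r+J(S-I_r)
\]
gives $Gh=\alpha+E_\ell f$ and $h-\beta Gh=f-\beta E_\ell f$. So this case follows from (i).

In general, apply this case to $\alpha_n=\alpha-U^n\alpha$ and $f_n=f-U^nf$. Here $\alpha_n=-\sum_{j=0}^{n-1}U^jMf$ belongs to $l^2(\ell)$. As $n\to\infty$, we have $\alpha_n\to\alpha$ pointwise and $f_n\to f$ weakly in $l^2$. Hence $E_\ell f_n\to E_\ell f$ pointwise. Compatibility is preserved by pointwise limits, and (ii) follows. \qed

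\end{document}
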